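\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\LY}{\mathcal{L}_{Y}}
\newcommand{\LZ}{\mathcal{L}_{Z}}
\newcommand{\ow}{\overline{\omega}}
\newcommand{\oC}{\overline{C}}
\newcommand{\dd}{\mathrm{d}}
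\DeclareMathOperator{\Tr}{Tr}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Central Limit Theorem for the Mutual Information Density over Rayleigh-Product Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Song proved that the mutual information density (MID) of a Rayleigh-product channel is asymptotically Gaussian for every sequence of equal-energy codewords, when the antenna numbers, the number of scatterers, and the blocklength $n$ grow proportionally. They gave the mean and variance in closed form and bounded the error in the distribution function by $\BO(n^{-1/4})$. We give a short, self-contained proof of this theorem. Gaussianity follows from Chatterjee's second-order Poincar\'e inequality, and the dependence of the variance on the codeword is computed exactly by unitary invariance. The closed forms then follow from two exact identities for one resolvent trace, integrated over the signal-to-noise ratio. The same argument improves the error to $\BO(n^{-1/2})$ in total variation, uniformly over the codewords, and to $\BO(n^{-1})$ for codewords whose sample covariance has bounded spectral norm.
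\end{abstract}

\section{Introduction}
The mutual information (MI) $\log\det(\BI+\sigma^{-2}\BH\BH^{H})$ governs the throughput and outage of a multiple-input multiple-output (MIMO) link with channel matrix $\BH$ and signal-to-noise ratio (SNR) $\sigma^{-2}$, as long as codewords may be arbitrarily long~\cite{telatar}. At finite blocklength (FBL) this role passes to the mutual information density (MID), whose distribution function controls the decoding error probability from both sides~\cite{hayashi,ppv}. For large arrays, random matrix theory (RMT) describes that distribution through a central limit theorem (CLT). This paper concerns the CLT for the Rayleigh-product channel, in which $\BH$ is a product of two independent Gaussian matrices and the inner dimension counts the scatterers~\cite{gesbert}.

\subsection{Earlier Work on the MI}
Hachem \textit{et al.}~\cite{hachem} proved a CLT for the MI of correlated Rayleigh channels by Gaussian integration by parts and the Poincar\'e inequality. For product channels, M\"uller~\cite{muller} found the polynomial equation of the limiting spectrum, and Hoydis \textit{et al.}~\cite{hcd} obtained the first-order behavior of the MI under correlation. The fluctuations were studied by Zheng \textit{et al.}~\cite{zheng} through free probability, by G\"otze \textit{et al.}~\cite{gotze} for linear statistics of square products, and in~\cite{zys,zsmi} for rectangular and correlated factors.

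Two other lines of work are close to our method. Dartois and Forrester~\cite{dartois} derived closed loop equations for the product of two square complex Gaussian matrices. Chen and McKay~\cite{chen} and Li \textit{et al.}~\cite{li} obtained the cumulants of the single Rayleigh MI from a differential equation in the SNR.

\subsection{Earlier Work on the MID}
Hoydis \textit{et al.}~\cite{hcp} established the CLT for the MID of the Rayleigh channel. Collins and Polyanskiy~\cite{collins} treated real isotropic block-fading channels of fixed size, where they used isotropy to separate the contributions of the fading, the noise, and the input to the variance of the MID. The CLT for the Rayleigh-product channel is due to Zhang and Song~\cite[Theorem 2]{zs}. Their proof, the only one known to us, derives an approximate differential equation for the characteristic function by averaging over the random matrices one at a time. The same scheme was later applied to channels with reflecting surfaces~\cite{zsirs}.

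\subsection{Challenges}
Three features make that proof long. First, the characteristic function is present in every integration by parts, and each of its derivatives creates error terms. Second, a codeword may put all of its energy in one direction. The variance is then of order $n$ rather than of order one, so each error term must be tracked as a function of the codeword. Third, the variance of the MI is obtained from resolvents at two different points, and the product structure requires several mixed traces of these resolvents to be evaluated.

\subsection{Contributions}
We prove~\cite[Theorem 2]{zs} under its original hypotheses by an argument that avoids these three computations. Table~\ref{tab} compares the two proofs.
\begin{itemize}
\item[(i)] We treat the MID as a single function of all the Gaussian entries and apply the second-order Poincar\'e inequality of Chatterjee~\cite{chatterjee}, whose short proof we include. This needs only the orders of magnitude of the gradient and the Hessian. It also improves the error from $\BO(n^{-1/4})$ to $\BO(n^{-1/2})$, in total variation.
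\item[(ii)] We separate the codeword from the channel by an exact variance formula, a complex counterpart of the decomposition in~\cite{collins}. No trace containing the codeword has to be approximated.
\item[(iii)] We derive the mean and variance of the MI from two exact identities at a single SNR, which are rectangular relatives of the first two loop equations in~\cite{dartois}. One SNR suffices because the derivative of the variance of the MI is twice the covariance of the MI with its own derivative.
\end{itemize}
The only results used without proof are four textbook facts about Gaussian variables, stated in Appendix~\ref{app_tools}.

\begin{table}[t]
\caption{Comparison of the Two Proofs.}
\label{tab}
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Proof in~\cite{zs} & This paper\\
\hline
Gaussianity & Characteristic function, Esseen's inequality & One gradient bound, one Hessian bound\\
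\hline
Noise & Expansion taken from~\cite{hcp} & Exact conditional variance\\
\hline
Codeword & Expansions of weighted traces & Exact, by unitary invariance\\
\hline
Mean of the MI & Estimates taken from~\cite{zsmi} & First identity of Lemma~\ref{lem_exact}\\
\hline
Variance of the MI & Mixed traces at two points & Second identity of Lemma~\ref{lem_exact}\\
\hline
Error for all codewords & $\BO(n^{-1/4})$, distribution function & $\BO(n^{-1/2})$, total variation\\
\hline
\end{tabular}
\end{table}

\textit{Paper Organization:} Section~\ref{sec_model} fixes the model, and Section~\ref{sec_main} states the CLT. Section~\ref{sec_fbl} deduces the estimates used in the FBL analysis, and Section~\ref{sec_con} closes the paper. The proofs are in the appendices.

\textit{Notations:} We write $\BB^{H}$, $\|\BB\|$, and $\|\BB\|_F$ for the conjugate transpose, spectral norm, and Frobenius norm of a matrix, and $z^{*}$ for the conjugate of a scalar. Vectors carry the Euclidean norm. For a random scalar, vector, or matrix $\xi$, we put $\|\xi\|_{L^k}=(\E\|\xi\|^k)^{1/k}$. The standard normal distribution function is $\Phi$. The total variation distance $\dtv$ is the supremum over Borel sets of the difference between two laws.

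\section{System Model and MID}
\label{sec_model}
There are $M\ge2$ transmit antennas, $N$ receive antennas, and $L$ scatterers. A codeword $\BX^{(n)}\in\mathbb{C}^{M\times n}$ is received as $\BH\BX^{(n)}+\sigma\BW^{(n)}$, where $\sigma>0$ is fixed and
\begin{equation}
\BH=\BZ\BY .
\end{equation}
The matrices $\BZ\in\mathbb{C}^{N\times L}$, $\BY\in\mathbb{C}^{L\times M}$, and $\BW^{(n)}\in\mathbb{C}^{N\times n}$ are independent, and have independent entries with laws $\mathcal{CN}(0,1/L)$, $\mathcal{CN}(0,1/M)$, and $\mathcal{CN}(0,1)$, respectively. The codeword is a deterministic element of the equal-energy sphere
\begin{equation}
\mathcal{S}^{n}_{=}=\{\BX^{(n)}\in\mathbb{C}^{M\times n}:\ \|\BX^{(n)}\|_F^2=Mn\}.
\end{equation}
We use the normalized quantities
\begin{equation}
\BX=\frac{\BX^{(n)}}{\sqrt n},\qquad \BW=\frac{\BW^{(n)}}{\sqrt n},\qquad \BS=\BX\BX^{H},\qquad \BA=\BI_M-\BS,\qquad a=\frac{\Tr(\BA^2)}{M}.
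\end{equation}
The energy constraint gives $\Tr(\BA)=0$ and $\|\BS\|_F^2=M(1+a)$.

\subsection{Mutual Information Density (MID)}
As in~\cite{hcp,zs}, the MID per antenna and channel use is
\begin{equation}
\label{mid}
I^{(n)}_{N,L,M}=C(\sigma^2)+\frac1M\Tr\bigl((\BH\BH^{H}+\sigma^2\BI_N)^{-1}(\BH\BX+\sigma\BW)(\BH\BX+\sigma\BW)^{H}\bigr)-\frac1M\Tr(\BW\BW^{H}),
\end{equation}
where $C(\sigma^2)=\frac1M\log\det(\BI_N+\sigma^{-2}\BH\BH^{H})$ is the MI per antenna.

\textbf{Assumption A.} The ratios $\eta=N/M$, $\kappa=M/L$, and $\rho=n/M$ stay in a fixed compact subinterval of $(0,\infty)$.

The letter $K$ denotes a positive constant that may change from line to line. Both $K$ and the constants in $\BO(\cdot)$ depend only on this interval and on $\sigma$. In particular, they never depend on the codeword.

\section{MID Characterization}
\label{sec_main}
We first recall the closed forms of~\cite{zs} and rewrite them in a variable suited to the proof. We then state the CLT.

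\subsection{Preliminary Results}
In factored form, the cubic equation of~\cite{zs} reads
\begin{equation}
\label{cubic}
\sigma^2\omega(1+\omega)^2=\bigl(\eta+(\eta-1)\omega\bigr)\bigl(1+(1-\kappa)\omega\bigr).
\end{equation}
Let $\omega$ be its root with $\omega>0$ and $\eta+(\eta-1)\omega>0$. Put $\ow=1/(1+\omega)$ and $\delta=\kappa(\eta-\omega\ow)/\sigma^2$, and let $\omega'$, $\delta'$ be the derivatives in $\sigma^2$. The mean and variance in~\cite[Theorem 2]{zs} are
\begin{align}
\oC(\sigma^2)&=\frac1\kappa\log\frac{\eta}{\sigma^2\omega}-\Bigl(\eta-\frac1\kappa\Bigr)\log\Bigl(1-\frac{\omega\ow}{\eta}\Bigr)+\log(1+\omega)-2\omega\ow,\label{Cbar}\\
V_n&=-\rho\log\Xi+\eta+\frac{\sigma^4\delta'}{\kappa}+\rho aD,\label{Vn}
\end{align}
where
\begin{equation}
\label{XiD}
\Xi=\frac{\sigma^2\delta(1+\delta\ow^2)+\kappa\omega\ow^2}{\eta\kappa(1+\delta\ow)},\qquad
D=\frac{\kappa\ow^4}{1+\delta\ow^2}\Bigl(\omega^2(1+\delta\ow)-\frac{\omega\omega'}{\delta}\Bigr).
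\end{equation}

Write $s=\sigma^{-2}$ for the SNR, and let a dot denote the operator $s\,\partial/\partial s$. Define
\begin{equation}
p(x)=(1-x)(\eta-x)(1-\kappa x),\qquad h(x)=x-sp(x),\qquad J=[0,\min\{1,\eta,\kappa^{-1}\}].
\end{equation}
Primes on polynomials denote derivatives in $x$. The three factors of $p$ are nonnegative and decreasing on $J$, so
\begin{equation}
\label{mono}
p'\le0,\qquad p''\ge0,\qquad h'\ge1\qquad\text{on }J.
\end{equation}
The function $h$ has opposite signs at the two ends of $J$. It therefore has exactly one zero $t$ in $J$, which is interior and depends smoothly on $(s,\eta,\kappa)$. Differentiating $t=sp(t)$ gives
\begin{equation}
\label{tdot}
\dot t=\frac{t}{h'(t)},\qquad\text{or equivalently}\qquad \frac1{\dot t}=\frac1t+\frac1{1-t}+\frac1{\eta-t}+\frac{\kappa}{1-\kappa t}.
\end{equation}

\begin{proposition}
\label{prop_t}
(Closed forms in terms of $t$) We have $t=\omega\ow$ and
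\begin{gather}
\oC(\sigma^2)=-\log(1-t)-\eta\log(1-t/\eta)-\kappa^{-1}\log(1-\kappa t)-2t,\label{Ct}\\
\Xi=\frac{p(t)-tp'(t)}{\eta},\qquad D=t-t^2-\dot t,\qquad V_n=-\rho\log\Xi+t+\dot t+\rho aD.\label{Vt}
\end{gather}
Moreover, $D>0$, $V_n\ge(1+a)/K$ under Assumption A, and
\begin{equation}
\label{ode}
s\frac{\partial\oC}{\partial s}=t,\qquad s\frac{\partial}{\partial s}(-\log\Xi)=\frac{sp''(t)\,\dot t}{h'(t)}.
\end{equation}
\end{proposition}
\begin{proof}
This is a change of variables, carried out in Appendix~\ref{app_t}.
\end{proof}

The mean and variance of the MI are known~\cite{zys,zsmi}. Since they are a substantial part of the CLT, we prove them as well.

\begin{theorem}
\label{thm_mi}
(Mean and variance of the MI) Under Assumption A,
\begin{equation}
\E[C(\sigma^2)]=\oC(\sigma^2)+\BO(M^{-2}),\qquad \Var\bigl(MC(\sigma^2)\bigr)=-\log\Xi+\BO(M^{-1}).
\end{equation}
\end{theorem}
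\begin{proof}
See Appendix~\ref{app_mi}.
\end{proof}

\subsection{CLT for the MID}
\begin{theorem}
\label{thm_clt}
(CLT with a total variation bound) Under Assumption A, every $\BX^{(n)}\in\mathcal{S}^n_{=}$ satisfies
\begin{equation}
\label{tv}
\dtv\biggl(\sqrt{\frac{Mn}{V_n}}\bigl(I^{(n)}_{N,L,M}-\oC(\sigma^2)\bigr),\ \mathcal{N}(0,1)\biggr)\le\frac{K}{\sqrt M}\,\frac{\|\BS\|}{\|\BS\|_F}\le\frac{K}{\sqrt M}.
\end{equation}
In particular, the normalized MID converges in distribution to $\mathcal{N}(0,1)$ along any sequence of equal-energy codewords, and
\begin{equation}
\label{cdf}
\sup_{x\in\mathbb{R}}\,\biggl|\Prob\biggl(\sqrt{\frac{Mn}{V_n}}\bigl(I^{(n)}_{N,L,M}-\oC(\sigma^2)\bigr)\le x\biggr)-\Phi(x)\biggr|=\BO(n^{-1/2}).
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app_clt}.
\end{proof}

\begin{remark}
(Comparison with~\cite{zs}) The statement of~\cite[Theorem 2]{zs} is the convergence in distribution together with~(\ref{cdf}) at the rate $\BO(n^{-1/4})$. The rate $\BO(n^{-1/2})$ is obtained there for orthogonal and normalized Gaussian codewords. Since $\|\BS\|_F\ge\sqrt M$, the bound~(\ref{tv}) gives $\BO(n^{-1})$ whenever $\|\BS\|$ is bounded.
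\end{remark}

\begin{remark}
(The Rayleigh case) The scatterers enter $p$ only through the factor $1-\kappa x$. At $\kappa=0$, the equation $t=sp(t)$ is quadratic and~(\ref{Vt}) gives $\Xi=1-t^2/\eta$, the expression for the Rayleigh channel in~\cite{hcp}.
\end{remark}

\section{Application to the Optimal Average Error Probability}
\label{sec_fbl}
The error probability bounds in~\cite[Theorem 3]{zs} come from inserting two estimates for the MID into the information-spectrum bounds of~\cite{hcp}. We leave that coding step as it is, and note that both estimates follow from Theorem~\ref{thm_clt}. Put $V_-=-\rho\log\Xi+t+\dot t$ and $V_+=V_-+D$.

\begin{proposition}
\label{prop_fbl}
(Random codewords) Let Assumption A hold, and let $\BX^{(n)}\in\mathcal{S}^n_{=}$ be random and independent of the channel and the noise. Put $\Pi(r)=\Prob\bigl(\sqrt{Mn}(I^{(n)}_{N,L,M}-\oC(\sigma^2))\le r\bigr)$. For every input law and every real $r$,
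\begin{equation}
\label{lower}
\Pi(r)\ge\Phi\bigl(\min\{r,0\}/\sqrt{V_-}\bigr)-Kn^{-1/2}.
\end{equation}
If $\BX^{(n)}$ is uniform on $\mathcal{S}^n_{=}$, then $\Pi(r)=\Phi(r/\sqrt{V_+})+\BO(n^{-1/2})$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app_fbl}.
\end{proof}

\section{Conclusion and Future Works}
\label{sec_con}
We proved the CLT for the MID over Rayleigh-product channels by handling Gaussianity, the codeword, and the moments of the MI separately. Only the last of these needs a computation specific to the product model, and that computation consists of two integrations by parts. The variance formula relies on unitary invariance at the transmitter, so a comparably short treatment of correlated antennas would require a further idea.

\appendices

\section{Proof of Proposition~\ref{prop_t}}
\label{app_t}
\begin{proof}
Dividing~(\ref{cubic}) by $(1+\omega)^3$ shows that $x=\omega\ow$ solves $x=sp(x)$. The two conditions on $\omega$ say that $0<x<\min\{1,\eta\}$, and the equation then forces $\kappa x<1$. Hence $x=t$, so that $\ow=1-t$, $\omega=t/(1-t)$, and $\delta=\kappa s(\eta-t)$. Using $t=sp(t)$ and $\partial/\partial\sigma^2=-s^2\partial/\partial s$, we find
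\begin{gather*}
\sigma^2\omega=(\eta-t)(1-\kappa t),\qquad \frac{\kappa\omega}{\delta}=\frac1{1+\delta\ow}=1-\kappa t,\qquad 1+\delta\ow^2=\frac{1-\kappa t^2}{1-\kappa t},\\
\omega'=-\frac{s\dot t}{(1-t)^2},\qquad \delta'=-\kappa s^2(\eta-t-\dot t).
\end{gather*}
Substitution in~(\ref{Cbar})--(\ref{XiD}) gives~(\ref{Ct}), $\eta+\sigma^4\delta'/\kappa=t+\dot t$, and
\begin{align*}
\eta\,\Xi&=(\eta-t)(1-\kappa t^2)+t(1-t)(1-\kappa t)=p(t)-tp'(t),\\
(1-\kappa t^2)D&=\kappa t^2(1-t)^2+s\dot t(1-t)^2(1-\kappa t)^2.
\end{align*}
Multiplying the second form of~(\ref{tdot}) by $t\dot t(1-t)(1-\kappa t)$ shows that the last summand equals $t(1-t)(1-\kappa t)-\dot t(1-\kappa t^2)$. Therefore $D=t(1-t)-\dot t$, which completes~(\ref{Vt}).

By~(\ref{tdot}), the $t$-derivative of~(\ref{Ct}) is $t/\dot t$. Also, $\eta\,\Xi=p(t)h'(t)$ and $\eta\,\dot\Xi=-tp''(t)\dot t$. These give~(\ref{ode}). As $s\downarrow0$ we have $t\to0$ and $\Xi\to1$, so~(\ref{mono}) and~(\ref{ode}) imply $-\log\Xi\ge0$. Finally,~(\ref{tdot}) gives $0<\dot t<t(1-t)$. Thus $t+\dot t$ and $D$ are positive continuous functions of $(\eta,\kappa)$, and compactness yields $V_n\ge(1+a)/K$.
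\end{proof}

\section{Mathematical Tools and Useful Results}
\label{app_tools}
We use the following standard facts. In the first two, the functions are $C^1$ with polynomially bounded first derivatives.

\textit{1. Integration by Parts}~\cite{hachem}. If $z\sim\mathcal{CN}(0,v)$, then $\E[z^{*}f]=v\,\E[\partial f/\partial z]$, where the Wirtinger derivative $\partial/\partial z$ treats $z^{*}$ as a constant.

\textit{2. Covariance Identity}~\cite{np}. Let $\bg,\tilde\bg$ be independent standard real Gaussian vectors, and let $\bg_\theta=\theta\bg+\sqrt{1-\theta^2}\,\tilde\bg$. For real $f_1,f_2$,
\begin{equation}
\label{covid}
\cov(f_1(\bg),f_2(\bg))=\int_0^1\E\langle\nabla f_1(\bg),\nabla f_2(\bg_\theta)\rangle\,\dd\theta.
\end{equation}
By the Cauchy--Schwarz inequality, this contains the Poincar\'e inequality $\Var(f)\le\E\|\nabla f\|^2$.

\textit{3. Stein's Bound}~\cite{np}. For an integrable real random variable $\xi$, the distance $\dtv(\xi,\mathcal{N}(0,1))$ is at most the supremum of $|\E[\phi'(\xi)-\xi\phi(\xi)]|$ over bounded $C^1$ functions $\phi$ with $|\phi'|\le2$.

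\textit{4. Spectral Norm}~\cite{ds}. A $k\times l$ matrix $\BG$ of independent standard real Gaussians satisfies $\Prob(\|\BG\|>\sqrt k+\sqrt l+x)\le e^{-x^2/2}$ for $x\ge0$. Applied to real and imaginary parts, this shows that each moment of $\Lambda=1+\|\BZ\|+\|\BY\|+\|\BW\|$ is bounded under Assumption A.

The main part~(\ref{second}) of the next lemma, and its proof, are due to Chatterjee~\cite{chatterjee}. We allow an inexact mean and variance.

\begin{lemma}
\label{lem_stein}
Let $f=f(\bg)$ be real and $C^2$, with polynomially bounded first and second derivatives. Then
\begin{equation}
\label{L4}
\|f-\E f\|_{L^4}\le\sqrt5\,\|\nabla f\|_{L^4},
\end{equation}
and for all $\mu\in\mathbb{R}$ and $V>0$,
\begin{equation}
\label{second}
\dtv\Bigl(\frac{f-\mu}{\sqrt V},\mathcal{N}(0,1)\Bigr)\le\frac{|\E f-\mu|}{\sqrt V}+\frac{2|\Var(f)-V|}{V}+\frac{4\|\nabla f\|_{L^4}\|\nabla^2f\|_{L^4}}{V}.
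\end{equation}
\end{lemma}
\begin{proof}
Since $\dtv(\mathcal{N}(m,1),\mathcal{N}(0,1))\le|m|$, we may assume $\mu=\E f=0$ and $V=1$. The Poincar\'e inequality for $f^2$ and for $f$ gives $\E f^4=\Var(f^2)+(\E f^2)^2\le5\|f\|_{L^4}^2\|\nabla f\|_{L^4}^2$, which is~(\ref{L4}).

Put $\Theta_\theta=\langle\nabla f(\bg),\nabla f(\bg_\theta)\rangle$ and $\Theta=\int_0^1\Theta_\theta\,\dd\theta$. By~(\ref{covid}), $\E\Theta=\Var(f)$ and $\E[f\phi(f)]=\E[\phi'(f)\Theta]$. Stein's bound therefore gives
\begin{equation*}
\dtv(f,\mathcal{N}(0,1))\le2\,\E|\Theta-1|\le2|\Var(f)-1|+2\int_0^1\sqrt{\Var(\Theta_\theta)}\,\dd\theta.
\end{equation*}
The gradient of $\Theta_\theta$ in $(\bg,\tilde\bg)$ has norm at most $\|\nabla^2f(\bg)\|\|\nabla f(\bg_\theta)\|+\|\nabla f(\bg)\|\|\nabla^2f(\bg_\theta)\|$. The Poincar\'e and Cauchy--Schwarz inequalities now give $\sqrt{\Var(\Theta_\theta)}\le2\|\nabla f\|_{L^4}\|\nabla^2f\|_{L^4}$.
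\end{proof}

From now on $s$ ranges over $(0,\sigma^{-2}]$, the quantities $t$, $\oC$, and $\Xi$ are regarded as functions of $s$, and all bounds are uniform in $s$. Define
\begin{equation}
\BP=(\BI_N+s\BH\BH^{H})^{-1},\qquad \BT=s\BH^{H}\BP\BH,\qquad F=\log\det(\BI_N+s\BH\BH^{H}).
\end{equation}
If $\lambda_1,\dots,\lambda_M$ are the eigenvalues of $\BH^{H}\BH$, those of $\BT$ are $x_i=s\lambda_i/(1+s\lambda_i)\in[0,1)$, and $\dot x_i=x_i(1-x_i)$. The matrix $\BI_N-\BP=s\BP\BH\BH^{H}$ has the same nonzero eigenvalues as $\BT$. We work with
\begin{equation}
\tau=\frac{\Tr(\BT)}M=\frac{\dot F}{M},\qquad \dot\tau=\frac{\Tr(\BT-\BT^2)}M,\qquad \chi=\frac{\Tr(\BT(\BI_M-\BT)^2)}M.
\end{equation}
These three variables and $\dot\chi$ are bounded by absolute constants. As $\BH$ has rank at most $\min\{M,N,L\}$, we always have $\tau\in J$. Expanding~(\ref{mid}) shows that $MI^{(n)}_{N,L,M}$ is the value at $s=\sigma^{-2}$ of
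\begin{equation}
\label{Gamma}
\Gamma=F+\Tr(\BS\BT)+2\sqrt s\,\mathrm{Re}\Tr(\BX\BW^{H}\BP\BH)-\Tr\bigl(\BW^{H}(\BI_N-\BP)\BW\bigr).
\end{equation}
Let $\bg$ be the standard Gaussian vector formed by the real and imaginary parts of the entries of $\sqrt{2L}\,\BZ$, $\sqrt{2M}\,\BY$, and $\sqrt{2n}\,\BW$. Since $\|\BP\|\le1$, all the functions used below have derivatives of polynomial growth in $\bg$, locally uniformly in $s$. This justifies the use of the tools above and differentiation in $s$ under the expectation.

\begin{lemma}
\label{lem_der}
(Derivative bounds) Under Assumption A,
\begin{equation}
\|\nabla F\|_{L^4}\le K,\qquad \|\nabla\tau\|_{L^4}\le\frac KM,\qquad \|\nabla\Gamma\|_{L^4}\le\frac{K\|\BS\|_F}{\sqrt M},\qquad \|\nabla^2\Gamma\|_{L^4}\le\frac{K\|\BS\|}{M}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\partial_\bu$ be the derivative in $\bg$ along a unit vector $\bu$. The matrices $\partial_\bu\BZ$, $\partial_\bu\BY$, $\partial_\bu\BW$ and their adjoints are constant and have Frobenius norm at most $K/\sqrt M$. Call them \emph{increments}.

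Consider $f=\Tr(\BB\mathbf{R})$, where $\BB$ is deterministic and $\mathbf{R}$ is a product of a bounded number of factors taken from $\BP,\BZ,\BY,\BW$ and their adjoints. By the product rule and $\partial_\bu\BP=-s\BP\,\partial_\bu(\BH\BH^{H})\BP$, the derivative $\partial_\bu f$ is a sum of boundedly many traces of this kind, with bounded coefficients and exactly one increment inserted in each. In $\partial_\bv\partial_\bu f$, each trace has exactly two increments.

The modulus of the trace of a product is at most the product of the Frobenius norms of any two factors and the spectral norms of the others. Choose $\BB$ and the increment for the first derivative, and the two increments for the second. Taking suprema over $\bu$ and $\bv$ gives
\begin{equation}
\label{word}
\|\nabla f\|\le K\Lambda^K\frac{\|\BB\|_F}{\sqrt M},\qquad \|\nabla^2f\|\le K\Lambda^K\frac{\|\BB\|}{M}.
\end{equation}
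The same bounds hold for $F$ with $\BB=\BI_N$, because $\partial_\bu F=s\Tr(\BP\,\partial_\bu(\BH\BH^{H}))$ is again a sum of traces with one increment.

Both $M\tau$ and the remaining terms of~(\ref{Gamma}) are covered by~(\ref{word}), with $\BB$ equal to an identity matrix, $\BS$, or $\BX$. Since $\Tr(\BS)=M$, we have $\|\BX\|_F=\sqrt M\le\|\BS\|_F$ and $1\le\|\BX\|=\|\BS\|^{1/2}\le\|\BS\|$. Taking $L^4$ norms finishes the proof.
\end{proof}

The next lemma is an exact finite-size version of the equation $h(t)=0$.

\begin{lemma}
\label{lem_exact}
(Two exact identities) The variable $\psi=h(\tau)+s\kappa\chi/M^2$ satisfies
\begin{equation}
\label{exact}
\E[\psi]=0,\qquad M\,\E[\psi F]=\frac s2\,\E[p''(\tau)\dot\tau].
\end{equation}
\end{lemma}
\begin{proof}
Put $\beta=\frac1M\Tr(\BZ^{H}\BP\BZ)$ and $q(x)=(\eta-x)(1-\kappa x)$, so that $p(x)=(1-x)q(x)$. We integrate by parts in the two sums
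\begin{equation*}
M\tau=\sum_{i,j}Y_{ij}^{*}[s\BZ^{H}\BP\BH]_{ij},\qquad M\beta=\sum_{i,j}Z_{ij}^{*}[\BP\BZ]_{ij}.
\end{equation*}
Wirtinger differentiation keeps $\BZ^{H}$ and $\BY^{H}$ fixed, so
\begin{equation}
\label{diff}
\dd\BP=-s\BP(\dd\BH)\BH^{H}\BP,\qquad \dd F=s\Tr\bigl(\BP(\dd\BH)\BH^{H}\bigr).
\end{equation}
Varying $\BY$ in the first sum and $\BZ$ in the second gives
\begin{equation*}
\dd(s\BZ^{H}\BP\BH)=s\BZ^{H}\BP\BZ\,(\dd\BY)\,(\BI_M-\BT),\qquad \dd(\BP\BZ)=\BP\,(\dd\BZ)\,(\BI_L-s\BY\BH^{H}\BP\BZ).
\end{equation*}
In each case the divergence is the product of the traces of the left and right factors:
\begin{equation*}
\sum_{i,j}\frac{\partial[s\BZ^{H}\BP\BH]_{ij}}{\partial Y_{ij}}=sM^2\beta(1-\tau),\qquad \sum_{i,j}\frac{\partial[\BP\BZ]_{ij}}{\partial Z_{ij}}=(N-M\tau)(L-M\tau)=MLq(\tau).
\end{equation*}
Define $\LY=\sum_{i,j}[s\BZ^{H}\BP\BH]_{ij}\,\partial/\partial Y_{ij}$ and $\LZ=\sum_{i,j}[\BP\BZ]_{ij}\,\partial/\partial Z_{ij}$. For a test function $f$, integration by parts yields
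\begin{align}
M^2\,\E\bigl[(\tau-s(1-\tau)\beta)f\bigr]&=\E[\LY f],\label{ibpY}\\
M^2\,\E\bigl[(\beta-q(\tau))f\bigr]&=\kappa\,\E[\LZ f].\label{ibpZ}
\end{align}
We have $\LZ\BH=\BP\BH$, $\LY\BH=s\BZ\BZ^{H}\BP\BH$, and $\dot\BP=-\BP(\BI_N-\BP)$. Together with $M\tau=N-\Tr(\BP)$ and~(\ref{diff}), these give
\begin{equation}
\label{fields}
\begin{gathered}
\LZ\tau=\tfrac1M\Tr\bigl(\BP^2(\BI_N-\BP)\bigr)=\chi,\qquad \LZ F=\Tr\bigl(\BP(\BI_N-\BP)\bigr)=M\dot\tau,\\
\LY F=s\Tr\bigl(\BZ^{H}\BP(\BI_N-\BP)\BZ\bigr)=-sM\dot\beta.
\end{gathered}
\end{equation}
Apply~(\ref{ibpZ}) to $s(1-\tau)f$ and add~(\ref{ibpY}). The terms in $\beta$ cancel, leaving
\begin{equation}
M^2\,\E[\psi f]=\E\bigl[\LY f+s\kappa(1-\tau)\LZ f\bigr].
\end{equation}
The choice $f=1$ gives the first identity. The choice $f=F$ gives $M\E[\psi F]=s\,\E[-\dot\beta+\kappa(1-\tau)\dot\tau]$ by~(\ref{fields}). Now~(\ref{ibpZ}) with $f=1$ says that $\E[\beta]=\E[q(\tau)]$ for every $s$, so $\E[\dot\beta]=\E[q'(\tau)\dot\tau]$. The second identity follows because $p''(x)=2\kappa(1-x)-2q'(x)$.
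\end{proof}

\section{Proof of Theorem~\ref{thm_mi}}
\label{app_mi}
\begin{proof}
By~(\ref{L4}) and Lemma~\ref{lem_der}, we have $\Var(F)=\BO(1)$ and $\|\tau-\E\tau\|_{L^4}=\BO(M^{-1})$. Note also that $h''=-sp''=\BO(s)$ on $J$.

\textit{Mean:} Taylor's formula at $\E\tau$ and the identity $\E[\psi]=0$ give
\begin{equation*}
h(\E\tau)=\E[h(\tau)]+\BO(s\Var(\tau))=\BO(sM^{-2}).
\end{equation*}
Both $\E\tau$ and the zero $t$ of $h$ lie in $J$, where $h'\ge1$. Hence
\begin{equation}
\label{tau}
\E\tau=t+\BO(sM^{-2}),\qquad \|\tau-t\|_{L^4}=\BO(M^{-1}).
\end{equation}
Since $\dot F=M\tau$, the first equation of~(\ref{ode}) turns this into
\begin{equation}
\label{dmean}
\frac{\partial}{\partial s}\bigl(\E F-M\oC\bigr)=\BO(M^{-1}).
\end{equation}

\textit{Variance:} Applying $s\,\partial/\partial s$ to the exact identity $\E[\psi]=0$ gives $\E[h'(\tau)\dot\tau]=s\,\E[p(\tau)]+\BO(M^{-2})$. By~(\ref{tau}), replacing $\tau$ with $t$ inside $h'$ and $p$ costs $\BO(M^{-1})$. Thus $h'(t)\E[\dot\tau]=t+\BO(M^{-1})$, and by~(\ref{tdot}),
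\begin{equation}
\label{taudot}
\E[\dot\tau]=\dot t+\BO(M^{-1}).
\end{equation}
Taylor's formula at $t$ gives $\psi=h'(t)(\tau-t)+R$ with $|R|\le Ks((\tau-t)^2+M^{-2})$. By~(\ref{tau}), $\|R\|_{L^2}=\BO(sM^{-2})$, and hence $\cov(R,F)=\BO(sM^{-2})$. The two sides of the second identity in~(\ref{exact}) are therefore
\begin{equation*}
M\cov(\psi,F)=h'(t)\cov(\dot F,F)+\BO(sM^{-1})\qquad\text{and}\qquad \frac s2\,p''(t)\dot t+\BO(sM^{-1}).
\end{equation*}
Since $2\cov(\dot F,F)=s\,\partial\Var(F)/\partial s$, the second equation of~(\ref{ode}) gives
\begin{equation}
\label{dvar}
\frac{\partial}{\partial s}\bigl(\Var(F)+\log\Xi\bigr)=\BO(M^{-1}).
\end{equation}
For fixed dimensions, $\E F$, $\Var(F)$, $\oC$, and $\log\Xi$ all tend to zero as $s\downarrow0$. Integrating~(\ref{dmean}) and~(\ref{dvar}) over $(0,\sigma^{-2}]$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm_clt}}
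\label{app_clt}
\textbf{Proof idea:} Fix $s=\sigma^{-2}$. We express the mean and variance of $\Gamma$ exactly in terms of $F$, $\tau$, and $\dot\tau$, and then apply Lemma~\ref{lem_stein} to $\sqrt\rho\,\Gamma=\sqrt{Mn}\,I^{(n)}_{N,L,M}$.

\subsection{Step 1: Expectation over the Noise}
Condition on $\BH$. The last two terms of~(\ref{Gamma}) are respectively odd and even in $\BW$, so they are uncorrelated. The linear term is centered, with variance $\frac{2s}n\|\BP\BH\BX\|_F^2=\frac2n\Tr(\BS(\BT-\BT^2))$, because $s\BH^{H}\BP^2\BH=\BT-\BT^2$. The quadratic form $\Tr(\BW^{H}(\BI_N-\BP)\BW)$ has mean $\Tr(\BT)$ and variance $\frac1n\Tr(\BT^2)$. Hence
\begin{equation}
\label{cond}
\E[\Gamma\,|\,\BH]=F-\Tr(\BA\BT),\qquad \Var(\Gamma\,|\,\BH)=\frac{2\Tr(\BS(\BT-\BT^2))+\Tr(\BT^2)}{n}.
\end{equation}

\subsection{Step 2: Unitary Invariance}
For a fixed unitary $\mathbf{U}$, the substitution $\BY\mapsto\BY\mathbf{U}$ preserves the law of the channel, fixes $F$, and sends $\BT$ to $\mathbf{U}^{H}\BT\mathbf{U}$. Therefore $\E[\BT]$, $\E[\BT^2]$, and $\E[F\BT]$ are multiples of $\BI_M$. As $\Tr(\BA)=0$, the variable $\Tr(\BA\BT)$ is centered and uncorrelated with $F$. For the same reason, $\BS$ may be replaced with $\BI_M$ when the conditional variance is averaged, which gives $\E[\Var(\Gamma\,|\,\BH)]=\rho^{-1}\E[\tau+\dot\tau]$.

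Let $\BB$ be any traceless Hermitian $M\times M$ matrix, with eigenvalues $b_i$. By the same invariance, $\Tr(\BB\BT)$ has the law of $\sum_ib_iT_{ii}$, and the $T_{ii}$ are exchangeable. Since $\sum_{i\ne j}b_ib_j=-\sum_ib_i^2$,
\begin{equation*}
\E[(\Tr(\BB\BT))^2]=c\Tr(\BB^2),\qquad\text{where } c=\E[T_{11}^2-T_{11}T_{22}].
\end{equation*}
To find $c$, sum over an orthonormal basis of the $(M^2-1)$-dimensional real space of such matrices:
\begin{equation*}
(M^2-1)c=\E\|\BT-\tau\BI_M\|_F^2=M\,\E[\tau-\tau^2-\dot\tau].
\end{equation*}
Taking $\BB=\BA$ and using~(\ref{cond}) with the law of total variance, we obtain the exact formulas
\begin{equation}
\label{exactvar}
\E\Gamma=\E F,\qquad \rho\Var(\Gamma)=\rho\Var(F)+\E[\tau+\dot\tau]+\rho a\,\frac{M^2}{M^2-1}\,\E[\tau-\tau^2-\dot\tau].
\end{equation}

\subsection{Step 3: Gaussian Approximation}
Insert Theorem~\ref{thm_mi},~(\ref{tau}), and~(\ref{taudot}) into~(\ref{exactvar}), and compare with~(\ref{Vt}). For $f=\sqrt\rho\,\Gamma$ and $\mu=\sqrt{Mn}\,\oC(\sigma^2)$, this gives
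\begin{equation*}
|\E f-\mu|\le\frac KM,\qquad |\Var(f)-V_n|\le\frac{K(1+a)}M.
\end{equation*}
Proposition~\ref{prop_t} gives $V_n\ge(1+a)/K=\|\BS\|_F^2/(KM)$. By~(\ref{second}) and Lemma~\ref{lem_der},
\begin{equation*}
\dtv\Bigl(\frac{f-\mu}{\sqrt{V_n}},\mathcal{N}(0,1)\Bigr)\le\frac KM+\frac{KM}{\|\BS\|_F^2}\cdot\frac{\|\BS\|_F}{\sqrt M}\cdot\frac{\|\BS\|}{M}=\frac KM+\frac{K}{\sqrt M}\,\frac{\|\BS\|}{\|\BS\|_F}.
\end{equation*}
Since $\|\BS\|\le\|\BS\|_F\le\sqrt M\|\BS\|$, this proves~(\ref{tv}). Restricting to half-lines and using $n=\rho M$ gives~(\ref{cdf}). \hfill$\square$

\section{Proof of Proposition~\ref{prop_fbl}}
\label{app_fbl}
\begin{proof}
The constant in~(\ref{cdf}) does not depend on the codeword, so conditioning on $\BX^{(n)}$ gives
\begin{equation*}
\Pi(r)=\E\bigl[\Phi\bigl(r/\sqrt{V_-+\rho aD}\bigr)\bigr]+\BO(n^{-1/2}).
\end{equation*}
As $aD\ge0$, this implies~(\ref{lower}).

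A uniform codeword can be realized as $\BX=\sqrt M\,\BG/\|\BG\|_F$, where $\BG\in\mathbb{C}^{M\times n}$ has independent $\mathcal{CN}(0,1/n)$ entries. Then $1+a=m_2/m_1^2$ with $m_k=\frac1M\Tr((\BG\BG^{H})^k)$. We have $\E m_1=1$ and $\E m_2=1+\rho^{-1}$. Both variances are $\BO(M^{-2})$, by the Poincar\'e inequality and the argument for~(\ref{word}). By Chebyshev's inequality, $\rho a=1+\BO(M^{-1/2})$ outside an event of probability $\BO(M^{-1})$. The second claim follows because $V_-\ge1/K$ and $v\mapsto\Phi(r/\sqrt v)$ is Lipschitz on $[1/K,\infty)$, uniformly in $r$.
\end{proof}

\end{document}
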